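\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\title{Failure of logarithmic extension for one-forms on $F$-pure singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\length}{length}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

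\begin{document}

\begin{abstract}
We construct, in every characteristic $p>0$, a terminal $F$-pure singularity with a reflexive one-form whose pole along some exceptional divisor is worse than logarithmic.
\end{abstract}

\maketitle

\section{Introduction}

A differential form on the smooth locus of a normal variety may acquire poles on a birational model, and many arguments on singular varieties depend on a bound for these poles. Over the complex numbers, the basic bound is the following.

\begin{thm}[\textup{Logarithmic extension theorem, \cite[Theorem 1.5]{GKKP}}]\label{LET}
Let $X$ be a complex log canonical variety and $g\colon X'\to X$ a log resolution with reduced exceptional divisor $E$. Then $g_*\Omega^i_{X'}(\log E)=\Omega^{[i]}_X$ for all $i\geq 0$.
\end{thm}

Here $\Omega_X^{[i]}$ is the sheaf of reflexive $i$-forms. For one-forms, log canonicity is needed only in codimension two. Indeed, Flenner \cite{Fle} proved that reflexive one-forms extend without poles on every normal complex variety whose singular locus has codimension at least three.

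In characteristic $p>0$, Graf \cite{Gra} proved Theorem \ref{LET} for surfaces when $p\geq 7$ and showed that it is false in general. He asked what survives for strongly $F$-regular and $F$-pure singularities, the counterparts of klt and log canonical singularities \cite[Question 1.7]{Gra}.

Several positive answers are known for one-forms. They extend logarithmically on strongly $F$-regular varieties by Kawakami--Sato \cite{KS}. Kawakami generalized this to $F$-rational varieties that are $F$-pure in codimension two, and proved it for isolated $F$-injective singularities \cite[Theorem B and Corollary 5.3]{Kaw26}. It also holds for $\Q$-Gorenstein $F$-pure threefolds when $p>5$ (see \cite[Section 1.3]{Kaw26}).

On the negative side, for $d\geq 2p-1$ there are $F$-pure $d$-folds on which logarithmic extension fails in the degrees $p-1\leq i\leq d-p$ \cite[Theorem D (1)]{Kaw26}. This range contains $i=1$ only when $p=2$, and it misses any fixed degree once $p$ is large. Thus the following case of Graf's question has remained open.

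\begin{ques}\label{Q}
Do one-forms extend logarithmically on normal $F$-pure varieties in odd characteristic, or at least in all sufficiently large characteristics? More generally, do $i$-forms extend when $p$ is large compared with $i$?
\end{ques}

We show that the answer is negative for every prime.

\begin{thm}[Proposition \ref{sing} and Theorem \ref{main}]\label{mainintro}
Let $k$ be an algebraically closed field of characteristic $p>0$ and $m\geq 0$ an integer. There is a normal affine $F$-pure variety $X$ over $k$ of dimension $(m+2)p-1$ with the following properties.
\begin{enumerate}
\item[\textup{(1)}] $X$ is $\Q$-factorial, $K_X\sim 0$, and the singular locus has codimension at least $(m+2)(p-1)$.
\item[\textup{(2)}] $X$ is canonical, and it is terminal if $(p,m)\neq(2,0)$.
\item[\textup{(3)}] Some reflexive one-form on $X$ has a pole of order at least $p$ along an exceptional divisor over $X$.
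\end{enumerate}
In particular, $X$ does not satisfy logarithmic extension for one-forms.
\end{thm}

Taking $m$ large, we see that Flenner's theorem has no analog for $F$-pure varieties in any characteristic, however large the codimension of the singular locus is. Taking $m=0$, we see that the theorem on isolated singularities quoted above does not extend to singular loci of dimension one. Products with affine spaces give counterexamples for every pair $(p,i)$ with $i\geq1$ (Corollary \ref{degrees}).

For $m=0$, the variety $X$ is the quotient of the smooth hypersurface
\[
w_0w_1\cdots w_{p-1}-u_0u_1\cdots u_{p-1}=1
\]
by the cyclic shift $\sigma$ of the indices. The differential of the equation is a sum of $p$ conjugate one-forms. In characteristic $p$, this relation produces an invariant one-form. We detect its pole by contracting it with the truncated logarithm of $\sigma$, which is a derivation up to a controlled error. Wild cyclic quotients were used by Yasuda \cite{Yas} and Totaro \cite{Tot} to construct terminal singularities that are not Cohen--Macaulay, and our varieties are close to Totaro's quotients of tori.

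The positive results of \cite{KS} and \cite[Theorem B]{Kaw26} rest on the fact that surjectivity of the reflexive Cartier operator implies logarithmic extension \cite[Theorem A]{Kaw22}. The dimension in Theorem \ref{mainintro} grows with $p$, and we do not know whether one-forms extend on $F$-pure varieties when $p$ is large compared with the dimension. Our second theorem shows that this cannot be proved by establishing surjectivity of the Cartier operator.

\begin{thm}[Theorem \ref{fourfold}]\label{fourintro}
In every characteristic $p>0$, there is a normal affine $F$-pure fourfold that satisfies logarithmic extension in all degrees, but whose first reflexive Cartier operator is not surjective.
\end{thm}

\begin{notation}
We fix an algebraically closed field $k$ of characteristic $p>0$. Varieties are integral, separated, and of finite type over $k$. Differentials are taken over $k$ unless another base is displayed.
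\end{notation}

\section{Preliminaries}

\subsection{Reflexive forms and divisorial valuations}
Let $X$ be a normal variety of dimension $d$. We write $\Omega^{[i]}_X$ for the push-forward of the sheaf of $i$-forms from the smooth locus.

\begin{defn}[\textup{cf.~\cite[Definition 1.1]{Kaw26}}]
The variety $X$ satisfies \emph{logarithmic extension for $i$-forms} if $g_*\Omega^{[i]}_{X'}(\log E)=\Omega_X^{[i]}$ for every proper birational morphism $g\colon X'\to X$ from a normal variety, where $E$ is the reduced exceptional divisor.
\end{defn}

A discrete valuation ring $W\supset k$ of $k(X)$ is \emph{divisorial} if its residue field has transcendence degree $d-1$ over $k$. If such a ring has a center on $X$, then it is the local ring of a prime divisor $E$ on a normal variety that is proper and birational over $X$ (see \cite[Chapter VI, \S14]{ZS} and \cite[Lemma 2.45]{KM}). In particular, $\Omega^1_W$ is free of rank $d$.

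Let $\pi$ be a uniformizer of $W$ and $r\geq1$. A rational $i$-form $\alpha$ has a \emph{pole of order at least $r$} along $E$ if $\pi^{r-1}\alpha\notin\Omega^i_W$. A logarithmic form becomes regular after multiplication by $\pi$. Hence a reflexive form with a pole of order at least two violates logarithmic extension.

\subsection{$F$-pure singularities and Cartier operators}
A \emph{Frobenius splitting} of a $k$-algebra $R$ is an additive map $\varphi\colon R\to R$ with $\varphi(1)=1$ and $\varphi(a^pb)=a\varphi(b)$ for all $a,b\in R$. A variety is \emph{$F$-pure} if it is covered by spectra of rings that have a Frobenius splitting.

On a smooth variety, the Cartier operator $C$ sends closed $i$-forms to $i$-forms \cite[Theorem 7.2]{Katz}. It kills exact forms, fixes $dt/t$, satisfies $C(a^p\beta)=aC(\beta)$, and commutes with pull-back. For a normal variety, the \emph{$i$-th reflexive Cartier operator} is the push-forward of $C$ from the smooth locus. It is a map of coherent sheaves, so on an affine variety it is surjective if and only if it is surjective on global sections.

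\subsection{Automorphisms of order $p$}
Let $G=\langle\sigma\rangle$ be a cyclic group of order $p$ acting on a $k$-algebra. We put
\[
\Delta\coloneqq\sigma-1,\qquad \Tr\coloneqq\sum_{i=0}^{p-1}\sigma^i,\qquad N(a)\coloneqq\prod_{i=0}^{p-1}\sigma^i(a).
\]
In characteristic $p$, we have $\Tr=\Delta^{p-1}$ and $\Delta^p=0$. The operator $\Delta$ obeys the rule
\begin{equation}\label{leibniz}
\Delta(ab)=\Delta(a)\,b+a\,\Delta(b)+\Delta(a)\Delta(b).
\end{equation}
The group $\Z/p$ acts freely by translation on the set of its nonempty proper subsets. Choose a set $\mathcal R$ of orbit representatives. Expanding the product $N(a+b)$, we obtain
\begin{equation}\label{norm}
N(a+b)=N(a)+N(b)+\Delta^{p-1}h(a,b),
\end{equation}
where
\[
h(a,b)\coloneqq\sum_{I\in\mathcal R}\ \prod_{i\in I}\sigma^i(a)\prod_{i\notin I}\sigma^i(b).
\]

\section{Poles of invariant one-forms}

In this section, we give a way to detect a pole on a quotient by a computation on the cover. It is an elementary form of the principle, familiar from Kato's refined Swan conductor \cite{Kato}, that wild ramification is measured by differentials.

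\begin{lem}\label{log}
Let $(V,\m)$ be a discrete valuation ring containing $k$, with normalized valuation $v$. Suppose that $G$ acts on the $k$-algebra $V$ and that there is an integer $n\geq1$ such that
\begin{equation}\label{raise}
v(\Delta a)\geq v(a)+n\quad\text{for all }a\in V.
\end{equation}
Put $\lambda\coloneqq\sum_{j=1}^{p-1}(-1)^{j-1}\Delta^j/j$. Then there is a $G$-equivariant $V$-linear map
\[
\Lambda\colon\Omega^1_V\to V/\m^{pn},\qquad da\mapsto\lambda(a),
\]
and it vanishes on the image of $\Omega^1_{V^G}$.
\end{lem}

\begin{proof}
Let $\ell(S)\coloneqq\sum_{j=1}^{p-1}(-1)^{j-1}S^j/j\in\Z_{(p)}[S]$. This polynomial agrees with $\log(1+S)$ in degrees less than $p$. Therefore every monomial of
\[
\ell(S+T+ST)-\ell(S)-\ell(T)\in\Z_{(p)}[S,T]
\]
has degree at least $p$.

Let $S=\Delta\otimes1$ and $T=1\otimes\Delta$ act on $V\otimes_kV$. By \eqref{leibniz}, the multiplication map $V\otimes_kV\to V$ intertwines $S+T+ST$ with $\Delta$. Thus $\lambda(ab)-\lambda(a)b-a\lambda(b)$ is a linear combination of products $\Delta^i(a)\Delta^j(b)$ with $i+j\geq p$. These products lie in $\m^{pn}$ by \eqref{raise}. Hence $\lambda$ induces a $k$-derivation $V\to V/\m^{pn}$. It commutes with $\sigma$ and kills $V^G$, which gives the remaining assertions.
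\end{proof}

\begin{prop}\label{criterion}
Let $G$ act faithfully on a smooth affine variety $Y$, and put $X\coloneqq Y/G$. Let $V$ be a $G$-stable divisorial valuation ring of $k(Y)$ that has a center on $Y$ and satisfies \eqref{raise}. Suppose that $V^G$ contains a uniformizer $\pi$ of $V$.

Let $\alpha$ be a $G$-invariant one-form on $Y$, regarded as a rational form on $X$. If $\Lambda(\alpha)$ is represented by an element of valuation $pn-r$ with $r\geq1$, then $\alpha$ has a pole of order at least $r$ along the divisor over $X$ defined by $V^G$.
\end{prop}

\begin{proof}
The ring $V^G=V\cap k(X)$ is divisorial because $k(Y)/k(X)$ is finite. It has a center on $X$, and $\pi$ is a uniformizer of it.

Suppose that $\pi^{r-1}\alpha\in\Omega^1_{V^G}$. Since $\Omega^1_V$ is free, it embeds in $\Omega^1_{k(Y)}$. Hence the element $\pi^{r-1}\alpha$ of $\Omega^1_V$ lies in the image of $\Omega^1_{V^G}$. Lemma \ref{log} gives $\pi^{r-1}\Lambda(\alpha)=0$ in $V/\m^{pn}$. This is impossible, because this class is represented by an element of valuation $pn-1$.
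\end{proof}

\section{One-forms on $F$-pure quotient singularities}

In this section, we prove Theorem \ref{mainintro}. Fix $m\geq0$, and consider the polynomial ring
\[
P\coloneqq k[\,u_i,\ w_i,\ y_{l,i}\mid i\in\Z/p,\ 1\leq l\leq m\,].
\]
Let $\sigma$ act on $P$ by increasing the index $i$ by one. We write
\[
u\coloneqq u_0,\qquad w\coloneqq w_0,\qquad y_l\coloneqq y_{l,0},\qquad z\coloneqq w-u-1,
\]
and define
\[
f\coloneqq N(w)-N(u)-1,\qquad Y\coloneqq\Spec P/(f),\qquad X\coloneqq Y/G.
\]
The polynomial $f$ is irreducible, since it is linear in $w_0$ with coprime coefficients. At a zero of $df$ we have $N(u)=N(w)=0$, and hence $f=-1$. Thus $Y$ is a smooth variety, and $X$ is a normal variety of dimension $(m+2)p-1$.

The elements
\begin{equation}\label{coord}
\Delta^ju,\qquad \Delta^jz,\qquad \Delta^jy_l\qquad(0\leq j\leq p-1,\ 1\leq l\leq m)
\end{equation}
are obtained from the original variables by an invertible affine-linear substitution, so they form a second system of coordinates on $P$. At a fixed point of $\sigma$, the equation $f=0$ reads $z^p=0$. Hence the reduced fixed locus $Z\subset Y$ is the affine subspace on which all the coordinates \eqref{coord} other than $u,y_1,\dots,y_m$ vanish. Its codimension in $Y$ is
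\[
c\coloneqq(m+2)(p-1)\geq2.
\]
The quotient map is \'etale outside $Z$. In particular, invariant forms on $Y$ descend to reflexive forms on $X$.

\begin{prop}\label{sing}
The variety $X$ is $F$-pure and $\Q$-factorial, $K_X\sim0$, and the singular locus of $X$ has codimension at least $c$. Moreover, $X$ is canonical, and it is terminal if $(p,m)\neq(2,0)$.
\end{prop}

\begin{proof}
We first prove $F$-purity, by the standard argument for permutation actions. Let $\psi$ be the Frobenius splitting of $P$ that sends a monomial in the original variables to its $p$-th root if it has one, and to zero otherwise. Put $\varphi(a)\coloneqq\psi(f^{p-1}a)$. The monomials of $f^{p-1}$ are of the form $N(w)^iN(u)^j$ with $i+j\leq p-1$, and only the constant one is a $p$-th power. Thus $\varphi(1)=1$. Since $\varphi(fa)=f\psi(a)$, the map $\varphi$ induces a Frobenius splitting of $P/(f)$. It commutes with $\sigma$, so it restricts to a Frobenius splitting of the ring of invariants.

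As a finite quotient of a smooth variety, $X$ is $\Q$-factorial. It is smooth outside the image of $Z$. The standard volume form of $\Spec P$ is invariant because $\sigma$ is unipotent, and $f$ is invariant too. The Poincar\'e residue therefore gives an invariant nowhere vanishing top form $\omega$ on $Y$. It descends to a generator of $\omega_X$.

It remains to estimate discrepancies. Let $E$ be an exceptional prime divisor over $X$, with valuation ring $W$. Let $V$ be a valuation ring of $k(Y)$ lying over $W$, with normalized valuation $v$ and ramification index $e$. It corresponds to an exceptional prime divisor $E'$ over $Y$. The discrepancies $a(E,X)$ and $a(E',Y)$ are the orders of $\omega$ along $E$ and $E'$. Taking the determinant of $V\otimes_W\Omega^1_W\to\Omega^1_V$, we obtain
\begin{equation}\label{RH}
a(E',Y)=e\cdot a(E,X)+\length\Omega^1_{V/W}.
\end{equation}
If $\Omega^1_{V/W}=0$, then $a(E,X)>0$ because $Y$ is smooth.

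Suppose that $\Omega^1_{V/W}\neq0$. Then $W$ does not split in $k(Y)$, so $V$ is $G$-stable and is the integral closure of $W$. It is free of rank $p$ over $W$, so either $e=p$ or the residue field extension has degree $p$. In both cases $V=W[x]$ for some $x$. For $0<i<p$, the ideal generated by $(\sigma^i-1)V$ equals $(\sigma^ix-x)$, and it does not depend on $i$. Write $s\coloneqq v(\Delta x)$. Differentiating the minimal polynomial of $x$ gives
\[
\length\Omega^1_{V/W}=(p-1)s.
\]
In particular $s\geq1$. Since $v(\Delta a)\geq s$ for all $a\in V$, the center $\xi$ of $E'$ lies in $Z$.

The ideal of $Z$ in $\sO_{Y,\xi}$ is generated by $z$ and the coordinates \eqref{coord} with $j\geq1$. As $Z$ and $Y$ are smooth, $c$ of these functions form part of a regular system of parameters. All $c$ have positive valuation, and at least $c-1$ of them have valuation at least $s$. Simple normal crossing pairs are log canonical, so
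\[
a(E',Y)+1\geq(c-1)s+1.
\]
Now \eqref{RH} yields $e\cdot a(E,X)\geq(c-p)s$. The integer $c-p=p-2+m(p-1)$ is nonnegative, and it is positive unless $(p,m)=(2,0)$.
\end{proof}

Next, we construct the divisor along which the pole occurs. We need the polynomial from the addition law of Witt vectors of length two,
\[
M(T)\coloneqq\frac{(1+T)^p-1-T^p}{p}\in\Z[T].
\]
Its derivative $M'(T)=(1+T)^{p-1}-T^{p-1}$ is nonzero modulo $p$.

\begin{lem}\label{valuation}
There is a $G$-stable divisorial valuation ring $(V,\m)$ of $k(Y)$ with center $Z$ whose normalized valuation $v$ has the following properties.
\begin{enumerate}
\item[\textup{(1)}] $v(\Delta a)\geq v(a)+p$ for all $a\in V$.
\item[\textup{(2)}] $v(z)=p-1$.
\item[\textup{(3)}] $v(\Delta^{p-1}M(u))=p(p-1)$.
\item[\textup{(4)}] $V^G$ contains a uniformizer of $V$.
\end{enumerate}
\end{lem}

\begin{proof}
We grade $P$ by giving the coordinates \eqref{coord} the weights
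\[
\wt(\Delta^ju)=\wt(\Delta^jy_l)=jp,\qquad \wt(\Delta^jz)=p-1+jp.
\]
Let $P_{\geq r}$ be the ideal spanned by the homogeneous elements of weight at least $r$. Let $D$ be the $k$-derivation of $P$ that agrees with $\Delta$ on the coordinates \eqref{coord}. It is homogeneous of weight $p$. By \eqref{leibniz},
\begin{equation}\label{filt}
\Delta(P_{\geq r})\subset P_{\geq r+p},\qquad(\Delta-D)(P_{\geq r})\subset P_{\geq r+2p}.
\end{equation}
In particular, $\sigma$ preserves each $P_{\geq r}$.

First, we compute the lowest-weight part of $f$. Applying \eqref{norm} to $w=(u+1)+z$ and then to $u+1$, we get
\[
f=N(z)+\Delta^{p-1}h(u+1,z)+\Delta^{p-1}h(u,1).
\]
The lowest-weight part of $N(z)$ is $z^p$, of weight $p(p-1)$. Each term of $h(u+1,z)$ has a factor $\sigma^i(z)$, so $h(u+1,z)\in P_{\geq 1}$. Exactly $\binom{p}{j}/p$ members of $\mathcal R$ have $j$ elements, so $h(u,1)\equiv M(u)$ modulo $P_{\geq1}$. By \eqref{filt}, it follows that
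\begin{equation}\label{initial}
f\equiv z^p+\Delta^{p-1}M(u)\equiv z^p+D^{p-1}M(u)\pmod{P_{\geq p(p-1)+1}}.
\end{equation}
Thus the lowest-weight part of $f$ is $f_0\coloneqq z^p+D^{p-1}M(u)$.

By induction on $j$ with $1\leq j\leq p-1$, we have
\[
D^jM(u)\in M'(u)\Delta^ju+k[u,\Delta u,\dots,\Delta^{j-1}u].
\]
Hence $D^{p-1}M(u)$ does not involve $z$, and its partial derivative with respect to the coordinate $\Delta^{p-1}u$ is $M'(u)\neq0$. It is therefore not a $p$-th power, and $f_0$ is irreducible.

Now we filter $P/(f)$ by the images of the ideals $P_{\geq r}$. The lowest-weight part of a product in $P$ is the product of the lowest-weight parts. Hence the associated graded ring is $P/(f_0)$, which is a domain. The filtration is separated by Krull's intersection theorem, since it is cofinal with the powers of the ideal of $Z$. Its order function thus extends to a $G$-invariant valuation $v\colon k(Y)^{\times}\to\Z$ with center $Z$.

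The residue field of $v$ consists of the quotients of homogeneous elements of $P/(f_0)$ of equal weight. This ring has dimension $\dim Y$ and a nontrivial grading, so the residue field has transcendence degree $\dim Y-1$. Hence $v$ is divisorial. No coordinate is divisible by $f_0$, so the valuation of each coordinate \eqref{coord} is its weight. This proves (2). It also shows that $v$ is normalized, as $v(z)=p-1$ and $v(\Delta z)=2p-1$ are coprime.

The elements $a\in k(Y)^{\times}$ with $v(\sigma(a)/a-1)\geq p$ form a group. By \eqref{filt}, this group contains every nonzero element of $P/(f)$, and we obtain (1). Assertion (3) follows from (2) and \eqref{initial}, since $f=0$ on $Y$. Finally, $v(k(X)^{\times})$ contains $p$, the valuation of the norm of a uniformizer. It also contains $v(\Tr z)=v(\Delta^{p-1}z)=p^2-1$. Hence $v(k(X)^{\times})=\Z$, which is (4).
\end{proof}

We are ready to write down the form. For $i\in\Z/p$, put
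\[
\alpha_i\coloneqq\Bigl(\prod_{j\neq i}w_j\Bigr)dw_i-\Bigl(\prod_{j\neq i}u_j\Bigr)du_i\in H^0(Y,\Omega^1_Y).
\]

\begin{thm}\label{main}
The form $\alpha\coloneqq\Delta^{p-2}\alpha_0$ descends to a reflexive one-form on $X$, and it has a pole of order at least $p$ along an exceptional divisor over $X$. In particular, $X$ does not satisfy logarithmic extension for one-forms.
\end{thm}

\begin{proof}
Since $\sigma(\alpha_i)=\alpha_{i+1}$, we have on $Y$
\[
\Delta\alpha=\Tr\alpha_0=\sum_{i}\alpha_i=df=0.
\]
Thus $\alpha$ is invariant, and it descends to a reflexive form on $X$.

Let $(V,\m)$ be as in Lemma \ref{valuation}. Lemma \ref{log} applies with $n=p$ and gives a map $\Lambda\colon\Omega^1_V\to V/\m^{p^2}$. The class $\Lambda(\alpha_0)$ is represented by
\[
b\coloneqq w_1\cdots w_{p-1}\,\lambda(w)-u_1\cdots u_{p-1}\,\lambda(u).
\]
By Lemma \ref{valuation} (1) and (2), we have $u_i\equiv u$ and $w_i\equiv1+u$ modulo $\m$. For the same reason,
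\[
\Delta u\in\m^p,\qquad\lambda(u)-\Delta u\in\m^{2p},\qquad\lambda(w)-\lambda(u)=\lambda(z)\in\m^{2p-1}.
\]
Since $2p-1\geq p+1$, we obtain
\[
b\equiv\bigl((1+u)^{p-1}-u^{p-1}\bigr)\Delta u=M'(u)\Delta u\equiv\Delta M(u)\pmod{\m^{p+1}}.
\]
The last congruence is the Taylor expansion of $M(u+\Delta u)$.

As $\Lambda$ is equivariant, $\Lambda(\alpha)$ is represented by $\Delta^{p-2}b$. The operator $\Delta^{p-2}$ raises valuations by at least $p(p-2)$, and therefore
\[
\Delta^{p-2}b\equiv\Delta^{p-1}M(u)\pmod{\m^{p(p-1)+1}}.
\]
Lemma \ref{valuation} (3) now shows that $v(\Delta^{p-2}b)=p^2-p$. By Lemma \ref{valuation} (4) and Proposition \ref{criterion}, the form $\alpha$ has a pole of order at least $p\geq2$ along the divisor defined by $V^G$. This divisor is exceptional, since its center is the image of $Z$.
\end{proof}

\begin{cor}\label{degrees}
For every $d\geq2p-1$, there is a normal $F$-pure $d$-fold on which logarithmic extension fails in every degree $1\leq i\leq d-2p+2$.
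\end{cor}

\begin{proof}
Take $m=0$ and put $r\coloneqq d-2p+1$. The variety $X\times\A^r$ is normal and $F$-pure. Let $x_1,\dots,x_r$ be the coordinates of $\A^r$ and $E$ the divisor of Theorem \ref{main}. For $1\leq i\leq r+1$, the reflexive form $\alpha\wedge dx_1\wedge\dots\wedge dx_{i-1}$ has a pole of order at least $p$ along $E\times\A^r$.
\end{proof}

\begin{rem}
Suppose that $d\geq\max\{2p-1,3p-4\}$. Then Corollary \ref{degrees} and \cite[Theorem D (1)]{Kaw26} together show that, for each $1\leq i\leq d-p$, logarithmic extension for $i$-forms fails on some $F$-pure $d$-fold.
\end{rem}

\section{The reflexive Cartier operator on $F$-pure fourfolds}

In this section, we prove Theorem \ref{fourintro}. The example is a cone over a family of ordinary abelian surfaces.

\begin{lem}\label{abelian}
There are a smooth affine curve $B$ and a smooth projective morphism $A\to B$, whose fibers are abelian surfaces, with the following properties.
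\begin{enumerate}
\item[\textup{(1)}] The Frobenius map $\sO_A\to F_*\sO_A$ splits.
\item[\textup{(2)}] $\Omega^1_A$ is an extension of $\sO_A^{\oplus2}$ by $\sO_A$.
\item[\textup{(3)}] Some $\alpha\in H^0(A,\Omega^1_A)$ is not of the form $C(\beta)$ for a closed one-form $\beta$ on $A$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal E\to B_0$ be a family of ordinary elliptic curves over a smooth affine curve with nowhere vanishing Kodaira--Spencer map. For instance, one can restrict the universal family over a modular curve of level prime to $p$.

After an \'etale base change, we may make two assumptions. First, the kernel of the Verschiebung is constant, so that the Verschiebung defines a class $\chi\in H^1_{\text{\'et}}(\mathcal E,\Z/p)$ that is nonzero on every closed fiber. Second, $\Omega^1_{\mathcal E/B_0}$ has a generator $\eta$ with Hasse invariant $1$. This means that the relative Cartier operator sends $\eta$ to its Frobenius twist, and in particular $C(\eta)=\eta$ on every closed fiber.

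On a proper variety over $k$, the Artin--Schreier map $H^1_{\text{\'et}}(\Z/p)\to H^1(\sO)$ is injective. Hence the image of $\chi$ generates $H^1(\mathcal E,\sO_{\mathcal E})$. The connecting map of the relative cotangent sequence therefore sends $\eta$ to $\chi\otimes\gamma$, where $\gamma$ is a nowhere vanishing one-form on $B_0$.

Choose a smooth affine curve $B\subset B_0\times B_0$, locally closed, that passes through a point $b$ in a general tangent direction. We use the subscripts $1$ and $2$ for the pull-backs by the two projections. After shrinking $B$ around $b$, we may assume that $\gamma_2$ vanishes nowhere and that
\[
\gamma_1=a\gamma_2,\qquad a\in\sO(B),\qquad a(b)\notin\F_p.
\]
We may also assume that $\Omega^1_B$ is generated by $dt/t$ for a unit $t$.

Let $A\to\mathcal E_1\times_B\mathcal E_2$ be the \'etale $\Z/p$-cover with class $\chi_1-\chi_2$. This class is nonzero on every closed fiber, so the fibers of $A\to B$ are connected and are abelian surfaces. The forms $\eta_1,\eta_2$ are a basis of $\Omega^1_{A/B}$, and (2) follows. The form $\theta\coloneqq(dt/t)\wedge\eta_1\wedge\eta_2$ generates $\omega_A$. In top degree, the Cartier operator of $A$ is the composite of the relative Cartier operator with that of $B$, so $C(\theta)=\theta$. Thus $g\mapsto C(g\theta)/\theta$ is a splitting, which proves (1).

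On $A$, the classes $\chi_1$ and $\chi_2$ become equal. Their common value is nonzero on every closed fiber, because the kernel of the pull-back on $H^1_{\text{\'et}}(\Z/p)$ is generated by $\chi_1-\chi_2$. The connecting map
\[
H^0(A,\Omega^1_{A/B})\to H^1(A,\sO_A)\otimes_{\sO(B)}H^0(B,\Omega^1_B)
\]
sends $a_1\eta_1+a_2\eta_2$ to $\chi_1\otimes(a_1a+a_2)\gamma_2$. Consequently, the relative forms that lift to $H^0(A,\Omega^1_A)$ are exactly the $\sO(B)$-multiples of $\eta_1-a\eta_2$.

Let $\alpha$ be a lift of $\eta_1-a\eta_2$, and suppose that $\alpha=C(\beta)$ for a closed one-form $\beta$ on $A$. The restriction of $\beta$ to the fiber over $b$ is $\mu(\eta_1-a(b)\eta_2)$ for some $\mu\in k$. Applying $C$ on that fiber, we get
\[
\mu^{1/p}\bigl(\eta_1-a(b)^{1/p}\eta_2\bigr)=\eta_1-a(b)\eta_2.
\]
This forces $\mu=1$ and $a(b)\in\F_p$, contrary to the choice of $B$. Hence (3) holds.
\end{proof}

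\begin{thm}\label{fourfold}
Let $A$ be as in Lemma \ref{abelian} and $L$ an ample invertible sheaf on $A$. Then
\[
T\coloneqq\Spec\bigoplus_{j\geq0}H^0(A,L^j)
\]
is a normal $F$-pure fourfold. It satisfies logarithmic extension in all degrees, but its first reflexive Cartier operator is not surjective.
\end{thm}

\begin{proof}
The section ring is finitely generated and normal, and it has a Frobenius splitting by Lemma \ref{abelian} (1) and \cite[Lemma 1.1.14]{BK}. The total space $\widetilde T$ of $L^{-1}$ is a resolution of $T$, which contracts the zero section $E$ to a copy of $B$. Its open subset $U\coloneqq\widetilde T\setminus E$ is a $\mathbb G_m$-torsor over $A$, and $T\setminus U$ has codimension three. Hence the reflexive forms on $T$ are the forms on $U$, and they are graded by weight.

The $i$-forms of weight $j$ are the sections of an extension of $\Omega_A^{i-1}\otimes L^j$ by $\Omega^i_A\otimes L^j$. By Lemma \ref{abelian} (2), this bundle is a successive extension of copies of $L^j$, so it has no nonzero section when $j<0$. Forms of nonnegative weight lie in $\Omega^i_{\widetilde T}(\log E)$. Since $(\widetilde T,E)$ is a simple normal crossing pair, they have at most logarithmic poles along every divisor over $\widetilde T$. Thus $T$ satisfies logarithmic extension in all degrees.

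Let $\alpha$ be the form of Lemma \ref{abelian} (3), pulled back to $U$. Suppose that $\alpha=C(\beta)$ for a closed one-form $\beta$ on $U$. The differential preserves weights. The operator $C$ sends weight $pj$ to weight $j$ and kills closed forms of the other weights. We may therefore assume that $\beta$ has weight zero.

In a local trivialization with fiber coordinate $x$, write $\beta=\beta_0+g\,dx/x$, where $\beta_0$ and $g$ come from an open subset of $A$. Since $\beta$ is closed, $\beta_0$ is closed and $g=g_0^p$ for some function $g_0$. Then $\alpha=C(\beta_0)+g_0\,dx/x$, so $g_0=0$. Hence $\beta$ is the pull-back of a closed one-form on $A$, contradicting Lemma \ref{abelian} (3).
\end{proof}

\end{document}
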